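\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbf T^3}
\newcommand{\R}{\mathbf R}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\G}{\mathcal G}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfR}{\mathsf R}
\newcommand{\sfe}{\mathsf e}
\DeclareMathOperator{\Per}{Per}

\title{Small Volume Fraction Limit of the Diblock Copolymer Problem:\\
Diffuse Interfaces without Slaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choksi and Peletier derived first- and second-order $\Gamma$-limits of the
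three-dimensional Ohta--Kawasaki energy for finitely many particles of size $\eta$,
assuming that the interface width $\e$ is smaller than an unspecified function of $\eta$.
We remove this assumption. At fixed rescaled mass we identify the limits at both orders for
every relation between $\e$ and $\eta$. Their first-order limit is valid exactly when
$\e=o(\eta^4)$, their second-order limit exactly when $\e=o(\eta^5)$, and both of their upper
bounds hold unconditionally. Beyond these thresholds the particles evaporate into a diffuse
background. For $\e=O(\eta^3)$ we also let the mass grow, as far as the number of particles
stays bounded. When $\e\sim\eta^3$ the background screens the Coulomb interaction, and we obtain
a two-term expansion of the volume fraction at which the constant state stops being the
minimizer. The second-order results use the recent solution of the liquid drop conjecture by
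Chodosh and Gianocca.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Functional}

The Ohta--Kawasaki energy \cite{OK} of a diblock copolymer melt on the flat unit torus
$\T=\R^3/\mathbf Z^3$ is
\begin{equation}\label{OK}
\mathcal E(u)=\e\int_{\T}|\nabla u|^2+\frac1\e\int_{\T}W(u)
+\gamma\Big\|u-\int_{\T}u\Big\|_{H^{-1}(\T)}^2,\qquad W(u)=u^2(1-u)^2 .
\end{equation}
The local terms separate the phases $u=0$ and $u=1$ by interfaces of width $\e$, and the nonlocal
term limits the size of the domains. The volume fraction $\int u$ is prescribed. As in the work
of Choksi and Peletier \cite{CP1,CP2}, we write
\[
\gamma=\eta^{-3},\qquad \int_{\T}u=M\eta^3,
\]
and let $\e,\eta\to0$. The minority phase then forms \emph{particles} of diameter about $\eta$.
We ask how the limit depends on the relative size of $\e$ and $\eta$.

\subsection{The Spherical Phase and the Width of the Interface}

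The main result of \cite{CP2}, Theorem 3.1 there, is a two-term expansion of the rescaled energy
at fixed $M$. The first term is a sum of energies of isolated particles, and the second is a
Coulomb interaction between them. The lower bounds require $\e=o(\eta^{4+\zeta})$, with $\zeta>0$
at first order and $\zeta\ge1$ at second order. The upper bounds require $\e\le C_1(\eta)$ and
$\e\le C_2(\eta)$ for functions $C_1,C_2$ that are not explicit. Thus $\Gamma$-convergence is not
obtained under any explicit relation between $\e$ and $\eta$. Choksi and Peletier point out that
$\e\ll\eta^4$ is necessary, and name $\e=o(\eta)$ as the ideal condition for the upper bounds.

We determine the limits without any such \emph{slaving}. The new ingredient is the background:
mass can leave the particles and spread over the torus at a quadratic cost with coefficient
$\eta^4/\e$. The results are as follows.
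\begin{itemize}
\item The first-order limit of \cite{CP2} holds if and only if $\e=o(\eta^4)$. For $\e\sim\eta^4$
the particles coexist with an $L^2$ background, and for $\e\gg\eta^4$ the limit vanishes.
\item The second-order limit of \cite{CP2} holds if and only if $\e=o(\eta^5)$. For $\e\sim\eta^5$
an explicit evaporation term appears. For larger $\e$ the expansion must be centered at a different
value, which we identify.
\item For $\eta^4\ll\e\lesssim\eta^3$, particles are present in minimizers only if $M$ grows like
$\e/\eta^4$. Our second-order theorem includes this range. Minimizers are constant or consist of
finitely many asymptotically equal balls, and for $\e\sim\eta^3$ their centers minimize a Yukawa
energy.
\end{itemize}
The closest work after \cite{CP2} is that of Kn\"upfer, Muratov and Novaga \cite{KMN2}. For
$\e\sim\eta^3$ they found the leading order of the volume fraction at which particles appear.
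Their limit describes a continuous density of particles, on a scale at which finitely many
particles are invisible. We resolve the window in which the first particles appear, and find the
next term of the threshold.

Section~\ref{sec:not} fixes notation and Section~\ref{sec:res} states the results.
Section~\ref{sec:sharp} collects what we need about sharp interfaces. The two theorems are proved
in Section~\ref{sec:proof}, apart from a proposition on the local structure of the particles,
which is proved in Section~\ref{sec:local}. Section~\ref{sec:cor} contains the proofs of the
corollaries, and Section~\ref{sec:disc} discusses related work and what is left open.

\section{Some definitions and notation}\label{sec:not}

For $x\in\T$, $|x|$ is the distance to the origin. Weak-$*$ convergence of finite signed measures
is written $\weak$, and $\|\cdot\|_p$ is the $L^p$ norm. Constants $c,C>0$ do not depend on the
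index $n$ of a sequence. We often drop this index, and estimates are meant for large $n$.

Let $G$ be the zero-mean Green's function of $-\Delta$ on $\T$. On $[-\frac12,\frac12]^3$ we have
$G(x)=(4\pi|x|)^{-1}+g(x)$ with $g$ continuous. Hence $G$ is bounded below, the map
$\rho\mapsto G*\rho$ is compact from $L^2$ to $C(\T)$, and
\begin{equation}\label{pot}
\|G*\rho\|_\infty\le C\|\rho\|_2,\qquad \|G*\chi_A\|_\infty\le C|A|^{2/3}.
\end{equation}
We put $\|v\|_{-1}^2=\iint G(x-y)v(x)v(y)\,dx\,dy$. This is the squared $H^{-1}$ norm of
$v-\int v$.

For $a>0$ the periodic Yukawa kernel and its regular part at the origin are
\[
Y_a(x)=\sum_{k\in\mathbf Z^3}\frac{e^{-a|x-k|}}{4\pi|x-k|},\qquad
y_a=-\frac a{4\pi}+\sum_{k\ne0}\frac{e^{-a|k|}}{4\pi|k|}.
\]
The Fourier coefficients of $Y_a$ are $(4\pi^2|k|^2+a^2)^{-1}$. Minimizing mode by mode gives, for
$\mu,\rho\in L^2$ with $\int(\mu+\rho)=0$,
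\begin{equation}\label{yuk}
\|\mu+\rho\|_{-1}^2+a^{-2}\|\rho\|_2^2\ge\iint Y_a(x-y)\mu(x)\mu(y)\,dx\,dy .
\end{equation}

The surface tension is $\sigma=2\int_0^1\sqrt W=1/3$. For $\Omega\subset\R^3$ define the liquid
drop energy and its infimum by
\[
\G(\Omega)=\sigma\Per(\Omega)+D(\Omega),\qquad
D(\Omega)=\iint_{\Omega\times\Omega}\frac{dx\,dy}{4\pi|x-y|},\qquad
e_0(m)=\inf_{|\Omega|=m}\G(\Omega).
\]
A ball of volume $m$ has energy
\[
f(m)=\alpha m^{2/3}+\beta m^{5/3},\qquad \alpha=\sigma(36\pi)^{1/3},\quad
\beta=\frac{\alpha}{10\pi\sigma}.
\]
We set $\lambda_*=\inf_{m>0}e_0(m)/m$ and $m_0=5\pi\sigma$. By Lemma~\ref{equal} below,
$\lambda_*=f(m_0)/m_0=\frac32(\frac45)^{1/3}$.

Finally, for $A\subset\T$ we use the rescaled quantities
\[
\mu_A=\eta^{-3}\chi_A,\qquad m_A=\eta^{-3}|A|,\qquad P_A=\eta^{-2}\Per(A),\qquad
S(A)=\sigma P_A+\eta\|\mu_A\|_{-1}^2 .
\]
Thus $S$ is the sharp-interface energy of \cite{CP1}.

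\section{Rescalings and Statements of the Results}\label{sec:res}

Put $v=u/\eta^3$ and
\[
\kappa=\frac{\eta^4}{\e},\qquad w(t)=\kappa\,t^2(1-\eta^3t)^2 .
\]
The rescaled energy $E_{\e,\eta}(v)=\eta^{-2}\mathcal E(u)$ of \cite{CP2} is
\begin{equation}\label{E}
E_{\e,\eta}(v)=\e\eta^4\int_{\T}|\nabla v|^2+\int_{\T}w(v)+\eta\|v\|_{-1}^2 .
\end{equation}
Throughout, $\e_n,\eta_n\to0$, and $E_n,\kappa_n,w_n$ are the corresponding objects. Functions
$v_n$ always belong to $H^1(\T)$ and have the prescribed mass $\int v_n=M_n$. We write
$u_n=\eta_n^3v_n$.

For $\kappa\in(0,\infty]$ define, with the convention $\infty\cdot0=0$,
\[
\sfE^\kappa(v)=\begin{cases}
\sum_i e_0(m^i)+\kappa\|b\|_2^2&\text{if }v=\sum_im^i\delta_{x^i}+b,\ \
x^i\text{ distinct},\ m^i>0,\ b\in L^2(\T),\\
\infty&\text{otherwise.}\end{cases}
\]
The sum is at most countable. Put $\sfE^0\equiv0$. The first-order limit of \cite{CP2} is
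$\sfE^\infty$.

\begin{theorem}[First order]\label{T1}
Let $M_n\to M>0$ and $\kappa_n\to\kappa\in[0,\infty]$.
\begin{itemize}
\item (Condition 1: compactness and lower bound) If $\kappa>0$ and $E_n(v_n)$ is bounded, then
along a subsequence $v_n\weak v_0$ and $\liminf E_n(v_n)\ge\sfE^\kappa(v_0)$. For $\kappa=0$ the
lower bound is trivial.
\item (Condition 2: upper bound) For every finite signed measure $v_0$ of mass $M$ there are
$v_n\weak v_0$ with $\limsup E_n(v_n)\le\sfE^\kappa(v_0)$.
\end{itemize}
\end{theorem}

At the next order we allow $M_n$ to be large. We assume that, for some constant $K$,
\begin{equation}\label{H}\tag{H}
\e_n\le K\eta_n^3,\qquad \frac1K\le M_n\le\frac{\lambda_*}{2\kappa_n}+K .
\end{equation}
We center the energy at the best division of the mass between particles and a constant background:
\[
\sfe_n=\min_{m\ge0}\big[e_0(m)+w_n(M_n-m)\big],\qquad F_n=\frac{E_n-\sfe_n}{\eta_n}.
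\]
The excess energy of $N$ isolated balls of mass $m$ in such a background is
\[
d_n(N,m)=\frac{Nf(m)+w_n(M_n-Nm)-\sfe_n}{\eta_n}\ \ge0 .
\]
For a finite sum $\mu=\sum_im^i\delta_{x^i}$ with distinct $x^i$, and for $\rho\in L^2(\T)$, let
\[
\sfR(\mu,\rho)=g(0)\sum_i(m^i)^2+\sum_{i\ne j}m^im^jG(x^i-x^j)+2\int G*\rho\,d\mu+\|\rho\|_{-1}^2 .
\]
For $a\in[0,\infty)$ put
\[
\sfF_a(\mu,\rho)=\sfR(\mu,\rho)+a^{-2}\|\rho\|_2^2,
\]
where for $a=0$ the last term is $0$ if $\rho=0$ and $\infty$ otherwise.

A \emph{configuration} is a pair $(\mu,\rho)$ in which $\mu=m\sum_{i=1}^N\delta_{x^i}$, with
$N\ge0$, $m>0$ and distinct $x^i$, and $\rho\in L^2(\T)$ has mean zero. For $N=0$ the value of $m$
is irrelevant. We write $v_n\to(\mu,\rho)$ if $v_n-M_n\weak\mu-Nm+\rho$.

\begin{theorem}[Second order]\label{T2}
Assume \eqref{H}, and let $a_n:=(\e_n/\eta_n^3)^{1/2}\to a\in[0,\infty)$.
\begin{itemize}
\item (Condition 1: compactness and lower bound) Suppose that $F_n(v_n)$ is bounded above. Then,
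along a subsequence, there are a configuration $(\mu,\rho)$ and $m_n\to m$ such that
$v_n\to(\mu,\rho)$ and
\begin{equation}\label{lb2}
\liminf\big[F_n(v_n)-d_n(N,m_n)\big]\ge\sfF_a(\mu,\rho).
\end{equation}
Moreover $Nf(m)=e_0(Nm)$, and there are $x_n^i\to x^i$ with
\begin{equation}\label{shape}
\eta_n^{-3}\Big|\{u_n>\tfrac12\}\,\triangle\bigcup_{i=1}^NB(x_n^i,\eta_nR)\Big|\to0,
\qquad \tfrac43\pi R^3=m .
\end{equation}
\item (Condition 2: upper bound) For every configuration $(\mu,\rho)$ and every $m_n\to m$ for
which $d_n(N,m_n)$ is bounded, there are $v_n\to(\mu,\rho)$ with
\begin{equation}\label{ub2}
\limsup\big[F_n(v_n)-d_n(N,m_n)\big]\le\sfF_a(\mu,\rho).
\end{equation}
\end{itemize}
\end{theorem}

Along a subsequence, each of the functions $d_n(N,\cdot)$ of one real variable $\Gamma$-converges
on $(0,\infty)$ to some $d(N,\cdot)$. The theorem then says that
$F_n\stackrel\Gamma\longrightarrow\sfF_a+d$.

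\begin{remark}[The remaining case at fixed mass]\label{ainf}
If $M_n=M$, then \eqref{H} excludes only sequences with $a_n$ unbounded. The case $a_n\to\infty$ is
elementary. By \eqref{E}, $\eta_n^{-1}E_n(v)\ge\|v\|_{-1}^2$. Since
$\kappa_n/\eta_n=a_n^{-2}\to0$, equality holds in the limit for each smooth $v$, and
$\sfe_n=o(\eta_n)$. Hence $F_n$ $\Gamma$-converges to $\|v\|_{-1}^2$ in the weak topology of
$H^{-1}$. So at fixed mass both orders are known in every regime.
\end{remark}

For fixed $M$, the second-order functional of \cite{CP2} is
$F_n^{\rm CP}=\eta_n^{-1}(E_n-e_0(M))$. By Theorem~\ref{CG} and Lemma~\ref{equal}, the limit found
there can be written as
\[
\sfF^{\rm CP}(v)=\begin{cases}\sfR(v,0)&\text{if }v=\frac MN\sum_{i=1}^N\delta_{x^i},\ \
x^i\text{ distinct},\ \ Nf(M/N)=e_0(M),\\ \infty&\text{otherwise.}\end{cases}
\]

\begin{corollary}[Optimal slaving]\label{C1}
Let $M_n=M>0$.
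\begin{enumerate}
\item[(i)] $E_n\stackrel\Gamma\longrightarrow\sfE^\infty$ if and only if $\e_n=o(\eta_n^4)$.
\item[(ii)] If $\e_n/\eta_n^5\to\omega<\infty$, then
$F_n^{\rm CP}\stackrel\Gamma\longrightarrow\sfF^{\rm CP}-\frac\omega4f'(M/N)^2$.
If $\e_n/\eta_n^5\to\infty$, then the $\Gamma$-limit is $-\infty$ wherever $\sfF^{\rm CP}$ is
finite. Hence $F_n^{\rm CP}\stackrel\Gamma\longrightarrow\sfF^{\rm CP}$ if and only if
$\e_n=o(\eta_n^5)$.
\item[(iii)] The $\Gamma$-$\limsup$ inequalities for $E_n$ with $\sfE^\infty$, and for
$F_n^{\rm CP}$ with $\sfF^{\rm CP}$, hold for all $\e_n,\eta_n\to0$.
\item[(iv)] If $\e_n=\eta_n^4/\kappa$ with $\kappa\in(0,\infty)$, then
$\eta_n^{-1}(E_n-\min\sfE^\kappa)$ $\Gamma$-converges, the minimum being taken at mass $M$. The
limit is $\sfR(\mu,0)$ if $v=\mu+M-Nm$ for a configuration $(\mu,0)$ with
$Nf(m)+\kappa(M-Nm)^2=\min\sfE^\kappa$. It is $\infty$ otherwise.
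\end{enumerate}
\end{corollary}

\begin{corollary}[Minimizers]\label{C2}
Under the assumptions of Theorem~\ref{T2}, $\min E_n=\sfe_n+O(\eta_n)$, so Condition~1 applies to
minimizers $v_n$. Along the resulting subsequence the following hold.
\begin{enumerate}
\item[(i)] If $N=0$, then $v_n\equiv M_n$ for large $n$.
\item[(ii)] If $N\ge1$, then the points $x^i$ minimize $\sum_{i\ne j}G(x^i-x^j)$ when $a=0$, and
$\sum_{i\ne j}Y_a(x^i-x^j)$ when $a>0$.
\end{enumerate}
\end{corollary}

\begin{corollary}[Onset of particles]\label{C3}
Let $a_n\to a\in(0,\infty)$ and $M_n-\lambda_*/(2\kappa_n)\to L\in\R$. Define
\[
\Phi(N,x)=Nm_0\Big(m_0y_a-\frac{2L}{a^2}\Big)+m_0^2\sum_{i\ne j}Y_a(x^i-x^j).
\]
Then $\min E_n=w_n(M_n)+\eta_n\min_{N\ge0,\,x}\Phi+o(\eta_n)$. In every limit of minimizers, $(N,x)$
minimizes $\Phi$ and the particles have mass $m_0$. In particular, let $L_c=\frac12a^2m_0y_a$. For
large $n$, the constant state is the only minimizer if $L<L_c$, and it is not a minimizer if
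$L>L_c$.
\end{corollary}

In the variables of \eqref{OK}, if $\e\gamma\to a^2$, the critical volume fraction is therefore
\[
\frac34\Big(\frac45\Big)^{1/3}\e\gamma^{1/3}+\frac{5\pi}6\,y_a\,\e+o(\e).
\]
The first term is the threshold of \cite{KMN2}, evaluated with the help of \cite{CG}.

\begin{remark}[The upper bounds in \eqref{H} are sharp]
The number $N$ that minimizes $\Phi$ tends to infinity as $L\to\infty$ with $a$ fixed. It also tends
to infinity as $a\to\infty$ with $L=0$, because $y_a\to-\infty$ while $0<Y_a\to0$ away from the
origin. Suppose that $K$ is replaced, in either upper bound of \eqref{H}, by a sequence
$K_n\to\infty$. Corollary~\ref{C3} and a diagonal argument then give minimizers for which
$\eta_n^{-3}|\{u_n>\frac12\}|$ is unbounded.
\end{remark}

\section{Previous results for the sharp interface limit}\label{sec:sharp}

Separation and dilation of sets show that $e_0$ is subadditive, nondecreasing, and locally Lipschitz
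on $(0,\infty)$. Also $\alpha m^{2/3}\le e_0(m)\le f(m)$. We use three known results.

\begin{theorem}[Choksi--Peletier \cite{CP1}; see Theorem 4.1 of \cite{CP2}]\label{CP}
If $m_{A_n}+S(A_n)$ is bounded, then along a subsequence $\mu_{A_n}\weak\sum_im^i\delta_{x^i}$ with
distinct $x^i$, and $\liminf S(A_n)\ge\sum_ie_0(m^i)$.
\end{theorem}

\begin{theorem}[Chodosh--Gianocca \cite{CG}]\label{CG}
Let $m^*=10\pi\sigma(2-2^{2/3})/(2^{2/3}-1)$. For $m\le m^*$ the minimizers for $e_0(m)$ are exactly
the balls of volume $m$. For $m>m^*$ there is no minimizer.
\end{theorem}

\begin{theorem}[Kn\"upfer--Muratov--Novaga {\cite[Section 4]{KMN1}}]\label{KMN}
For every $m>0$ there are finitely many sets $\Omega^i$ with $\sum_i|\Omega^i|=m$ and
$\sum_i\G(\Omega^i)=e_0(m)$.
\end{theorem}

The volume $V$ of \cite{CG} is $m/(2\pi\sigma)$ in our normalization. The proof of Theorem~\ref{T1}
does not use Theorems~\ref{CG} and~\ref{KMN}. The critical mass $m^*$ appears in the identity
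\begin{equation}\label{split}
f(m)-2f(m/2)=\beta(1-2^{-2/3})\,m^{2/3}(m-m^*).
\end{equation}
The next lemma is an elementary analogue of a two-dimensional lemma in \cite{CP1}. We include its
proof for completeness.

\begin{lemma}\label{equal}
Let $N\ge2$ and $m^i>0$ satisfy $\sum_{i=1}^Nf(m^i)=e_0(\sum_im^i)$. Then the $m^i$ are equal,
$m^i\ge m^*/2$, and $f''(m^i)>0$. Consequently $e_0(m)=\min_{N\ge1}Nf(m/N)$ and
$\lambda_*=f(m_0)/m_0$.
\end{lemma}

\begin{proof}
The vector $(m^i)$ minimizes $\sum f$ among nonnegative vectors with the same sum. Write
$m^i=(\alpha/\beta)s^3$ and $m^j=(\alpha/\beta)t^3$. If $s\ne t$, the condition $f'(m^i)=f'(m^j)$
reads $5st(s+t)=2$. Then $f''(m^i)+f''(m^j)$ is a positive multiple of
\[
5s^3t^3(s+t)-s^4-t^4=-(s^2-t^2)^2<0,
\]
which contradicts minimality. Next, $2f(m^i)\le f(2m^i)$ and \eqref{split} give
$m^i\ge m^*/2>2\pi\sigma$, and $f''>0$ on $(2\pi\sigma,\infty)$. By subadditivity the sets in
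Theorem~\ref{KMN} are minimizers, hence balls. This gives the formula for $e_0$. Finally, $f(m)/m$
has its only minimum at $m_0$.
\end{proof}

We need two further estimates. The first holds for arbitrarily large $m_A$. It uses averaging over
grids, a standard device for Coulomb systems \cite{CLY}.

\begin{lemma}\label{grid}
For $p\ge0$ and $A\subset\T$,
\[
\sigma P_A+\eta\iint\frac{(1-p|x-y|)_+}{4\pi|x-y|}\,\mu_A(x)\mu_A(y)\,dx\,dy
\ge e_0(m_A)-C(1+p)\,\eta\,m_A .
\]
In particular, $S(A)\ge e_0(m_A)-C\eta(m_A+m_A^2)$.
\end{lemma}

\begin{proof}
Let $k$ be the least integer with $k\ge\max\{2,\sqrt3p\}$. Divide $\T$ into cubes $Q$ of side $1/k$
by a grid with a uniformly random shift. Viewing each piece as a subset of $\R^3$, subadditivity
gives $\sum_Q\G(\eta^{-1}(A\cap Q))\ge e_0(m_A)$. The expected total perimeter of the sets $A\cap Q$
is at most $\Per(A)+6k|A|$. The probability that $x$ and $y$ lie in the same cube is
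$\prod_j(1-k|x_j-y_j|)_+\le(1-p|x-y|)_+$. Taking expectations proves the first claim. The second is
the case $p=0$, since $G\ge(4\pi|x|)^{-1}-C$.
\end{proof}

The second estimate refines the second-order lower bound of \cite{CP1}, which has $e_0(m_{A_n})$ in
place of $Nf(m_{A_n}/N)$. The difference matters when two particle numbers compete. The proof is in
Section~\ref{sec:local}.

\begin{proposition}\label{PS}
Let $m_{A_n}\to\bar m>0$ and $S(A_n)\le e_0(m_{A_n})+C\eta_n$. Then, along a subsequence,
$\mu_{A_n}\weak\mu=m\sum_{i=1}^N\delta_{x^i}$ with distinct $x^i$ and $Nf(m)=e_0(\bar m)$. Property
\eqref{shape} holds with $A_n$ in place of $\{u_n>\frac12\}$, and
\[
S(A_n)\ge Nf(m_{A_n}/N)+\eta_n\sfR(\mu,0)-o(\eta_n).
\]
\end{proposition}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec:proof}

Both theorems follow from one lower bound and one construction, each accurate to $o(\eta)$. Let
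$h=\e/\eta$ be the relative width of the interface, so that $\kappa h=\eta^3$. Under \eqref{H},
\[
h\le K\eta^2,\qquad \eta\le K\kappa,\qquad \eta^3M\le C\eta^2,\qquad
\sfe\le\min\{e_0(M),w(M)\}\le C(1+\kappa^{-1}).
\]
In particular, $w''\ge\kappa$ and $w(t)\ge\frac12\kappa t^2$ on $(-\infty,M]$, and
$0\le w'\le2\kappa M$ on $[0,M]$. Call a sequence of numbers $t$ \emph{moderate} if
$\kappa t^2\le C(1+\kappa^{-1})$. For such a sequence,
\begin{equation}\label{mod}
\kappa\eta^3t^2\le C\eta^2,\qquad(\eta^3t)^2\le Ch\eta^2,\qquad |w'(t)|\le C(1+\sqrt\kappa).
\end{equation}

\begin{proposition}[Reduction to a sharp interface]\label{PL}
Assume \eqref{H}, and let $E_n(v_n)\le\sfe_n+K\min\{1,\kappa_n\}$. Then there are sets $A_n$ and
functions $\rho_n\in L^2$ of mean zero such that, with $t_n=M_n-m_{A_n}$,
\[
m_{A_n}+P_{A_n}\le C,\qquad \|v_n-\mu_{A_n}-t_n-\rho_n\|_1\to0,\qquad
\eta_n^{-3}|A_n\triangle\{u_n>\tfrac12\}|\to0 .
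\]
The sequence $t_n$ is moderate, and
\begin{equation}\label{red}
E_n(v_n)\ge S(A_n)+w_n(t_n)+\eta_n\Big[2\int(G*\rho_n)\mu_{A_n}+\|\rho_n\|_{-1}^2\Big]
+(1-o(1))\kappa_n\|\rho_n\|_2^2-C\eta_n^{7/6}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: truncation.} Put $\theta=h^{1/3}$ and
\[
U=\{x:\operatorname{dist}(u(x),\{0,1\})\ge\theta\},\qquad
J=\frac1{\eta^2}\int_U\Big(\e|\nabla u|^2+\frac{W(u)}\e\Big),\qquad
\hat m=\eta^{-3}|\{u>\theta\}| .
\]
Then
\begin{equation}\label{basic}
E(v)\ge J+\int_{U^c}w(v)+\eta\|v\|_{-1}^2,\qquad \eta^{-3}\int_UW(u)\le\theta^3J .
\end{equation}
For $s\in(\theta,1-\theta)$ let $A_s=\{u>s\}$, and decompose
\[
v=\mu_{A_s}+b+r_s,\qquad b=(v-\mu_{A_s})\chi_{U^c},\qquad r_s=(v-\mu_{A_s})\chi_U .
\]
The background $b$ does not depend on $s$, and $|\eta^3b|<\theta$. On $U$ we have
$1+|u|\le C\theta^{-2}W(u)$. Hence, for every $s$,
\begin{equation}\label{crude}
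\eta^{-3}|U|+\|r_s\|_1\le C\theta J,\qquad m_{A_s}\le\hat m\le m_{A_s}+C\theta J .
\end{equation}

Averaging over $s$ gains a factor $\theta$. Let $\nu$ be the probability measure on
$(\theta,1-\theta)$ with density proportional to $\sqrt W$. Since
$2\int_\theta^{1-\theta}\sqrt W\ge\sigma-2\theta^2$, the coarea formula gives
\[
\int\sigma P_{A_s}\,d\nu(s)\le(1+C\theta^2)J .
\]
At a point where $\theta\le u\le\frac12$,
\[
\int|u-\chi_{A_s}|\,d\nu(s)\le u+\nu(\{s<u\})\le Cu\le C\theta^{-1}W(u).
\]
The last bound holds by symmetry where $\frac12\le u\le1-\theta$. It holds directly where
$u\le-\theta$ or $u\ge1+\theta$. So $\int\|r_s\|_1\,d\nu(s)\le C\theta^2J$. Now define
\[
\Lambda=\eta^{-1/6}(1+\sqrt\kappa)(1+\hat m),
\]
and note that $(1+\sqrt\kappa)\theta^2=h^{2/3}+\eta^{3/2}h^{1/6}\le C\eta^{4/3}$. We can therefore
fix $s$ such that $A=A_s$ and $r=r_s$ satisfy
\begin{equation}\label{level}
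\sigma P_A+\Lambda\|r\|_1\le J+C\eta^{7/6}(1+\hat m)J .
\end{equation}

\emph{Step 2: the other two terms.} On $U^c$ we have $w(v)\ge\frac12\kappa b^2$, so
\begin{equation}\label{bL2}
\kappa\|b\|_2^2\le2E(v)\le C(1+\kappa^{-1}).
\end{equation}
Thus $\eta\|b\|_2\le C$, and \eqref{pot} gives $\eta\|G*(\mu_A+b)\|_\infty\le C(1+\hat m)$. It
follows that
\[
\eta\|v\|_{-1}^2\ge\eta\|\mu_A+b\|_{-1}^2-C(1+\hat m)\|r\|_1 .
\]
Since $1+\hat m=o(\Lambda)$, \eqref{basic} and \eqref{level} yield
\begin{equation}\label{main}
E(v)\ge\sigma P_A+\tfrac12\Lambda\|r\|_1+\eta\|\mu_A+b\|_{-1}^2+\int_{U^c}w(v)
-C\eta^{7/6}(1+\hat m)J .
\end{equation}

For $|z|,|z_0|\le\theta$, Taylor's formula gives
\[
W(z)\ge W(z_0)+W'(z_0)(z-z_0)+(1-6\theta)(z-z_0)^2 .
\]
Moreover $W(1+z)=W(z)+4z^3$ and $|z|^3\le8\theta(z-z_0)^2+4|z_0|^3$. Let $t$ be moderate, so that
$\eta^3|t|\le\theta$ by \eqref{mod}. We apply these inequalities with $z=\eta^3b$ and $z_0=\eta^3t$.
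Note that $u=z$ on $U^c\setminus A$, that $u=1+z$ on $U^c\cap A$, and that $W(z)=0$ on $U$.
Integrating over $\T$, we obtain
\begin{equation}\label{taylor}
\int_{U^c}w(v)\ge w(t)+w'(t)\Big(\int b-t\Big)+(1-38\theta)\kappa\|b-t\|_2^2-C\eta^2m_A .
\end{equation}
The last term accounts for $16\kappa\eta^3|t|^3|A|\le16\kappa\eta^3t^2m_A$, by \eqref{mod}.

\emph{Step 3: $J+\hat m\le C$.} If $\kappa\ge1$, then $M\le C$ and $J\le E(v)\le C$. By
\eqref{crude} and \eqref{bL2}, $m_A=M-\int b-\int r\le C$, and the claim follows.

Let $\kappa<1$. Then $M$ is moderate, $E(v)\le w(M)+K\kappa$, and
$0\le w'(M)\le\lambda_*+2K\kappa$. We use \eqref{taylor} with $t=M$, noting that
$\int b-M=-m_A-\int r$. Together with \eqref{basic} and \eqref{crude}, it first gives
$J\le C(1+m_A)+C\theta J$. Hence
\begin{equation}\label{Jm}
J+\hat m\le C(1+m_A).
\end{equation}
Together with \eqref{main}, it then gives
\begin{equation}\label{apriori}
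K\kappa\ge\sigma P_A+\eta\|\mu_A+b\|_{-1}^2+\tfrac\kappa2\|b-M\|_2^2
-(\lambda_*+2K\kappa)m_A-C\eta^{7/6}(1+m_A)^2 .
\end{equation}
The function $\tilde b=b-M+\int r$ has integral $-m_A$. By \eqref{crude} and \eqref{Jm},
\[
\|b-M\|_2^2\ge\tfrac12\|\tilde b\|_2^2-\|r\|_1^2
\ge\tfrac14\|\tilde b\|_2^2+\tfrac14m_A^2-C\theta^2(1+m_A)^2 .
\]
Let $p^2=8\eta/\kappa\le8K$. We have $Y_p(x)\ge(1-p|x|)_+/(4\pi|x|)$. So \eqref{yuk} and
Lemma~\ref{grid} imply
\[
\sigma P_A+\eta\|\mu_A+\tilde b\|_{-1}^2+\tfrac\kappa8\|\tilde b\|_2^2
\ge e_0(m_A)-C\eta m_A\ge(\lambda_*-C\eta)m_A .
\]
When we insert this in \eqref{apriori}, the terms $\lambda_*m_A$ cancel. Dividing by
$\kappa\ge\eta/K$ leaves
\[
\tfrac18m_A^2\le C(1+m_A)+C(\eta^{1/6}+\theta^2)(1+m_A)^2 .
\]
Thus $m_A\le C$, and \eqref{Jm} proves the claim.

\emph{Step 4: conclusion.} Now \eqref{level} gives $P_A\le C$ and $\|r\|_1\le C/\Lambda\to0$. With
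\eqref{bL2}, this shows that $t=M-m_A=\int b+\int r$ is moderate. Put $\rho=b-\int b$, so that
$v-\mu_A-t-\rho=r-\int r$. Insert \eqref{taylor}, for this $t$, into \eqref{main}. We have
$\|b-t\|_2\ge\|\rho\|_2$, and $|w'(t)\int r|\le\frac12\Lambda\|r\|_1$ by \eqref{mod}. This proves
\eqref{red}. Finally, $A\triangle\{u>\frac12\}\subset U$, and $\eta^{-3}|U|\to0$ by \eqref{crude}.
\end{proof}

\begin{proposition}[Construction]\label{PU}
Assume \eqref{H}. Let $\Omega^1,\dots,\Omega^N\subset\R^3$ be smooth bounded open sets, let
$x^i\in\T$ be distinct, and put $\mu=\sum_i|\Omega^i|\delta_{x^i}$. Let $s_n\to1$ be such that
$t_n=M_n-s_n^3\sum_i|\Omega^i|$ is moderate. Let $\rho$ be smooth with mean zero, and suppose that
$\rho=0$ or that $\kappa_n$ is bounded. Then there are $v_n$ with $v_n-t_n\weak\mu+\rho$ and
\[
E_n(v_n)\le\sum_i\G(s_n\Omega^i)+w_n(t_n)+(1+o(1))\kappa_n\|\rho\|_2^2
+\eta_n\sfR(\mu,\rho)+o(\eta_n).
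\]
\end{proposition}

\begin{proof}
We use a profile of the Modica--Mortola type \cite{MM}. Let $Q(0)=\frac12$, let $Q'=Q(1-Q)+h$ while
$0<Q<1$, and extend $Q$ by the constants $0$ and $1$. The transition has length $O(|\log h|)$, and
\[
\int_\R\big(Q'^2+W(Q)\big)\le2\int_\R Q'^2=\sigma+2h,\qquad\int_\R Q(1-Q)\le1 .
\]
Let $\phi^i$ be the signed distance to $\partial(s_n\Omega^i)$, positive inside. Put
$q^i=Q(\phi^i/h)$ and $h'=h|\log h|$, so that $h'=o(\eta)$. For small $\xi$, the surface
$\{\phi^i=\xi\}$ has area $\Per(s_n\Omega^i)+O(|\xi|)$. By the coarea formula,
\begin{gather*}
\int_{\R^3}\Big(h|\nabla q^i|^2+\frac{W(q^i)}h\Big)\le\sigma\Per(s_n\Omega^i)+Ch',\qquad
\|q^i-\chi_{s_n\Omega^i}\|_1\le Ch',\\
\int_{\R^3}q^i(1-q^i)\le Ch,\qquad\int_{\R^3}|\nabla q^i|\le C .
\end{gather*}
On $\T$ define $q(x)=\sum_iq^i((x-x^i)/\eta)$. The summands have disjoint supports. Set
\[
v=\eta^{-3}q+\tilde t+\rho,\qquad \tilde t=M-\eta^{-3}\int q=t+O(h'),\qquad z=\eta^3(\tilde t+\rho).
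\]
Then $v$ has mass $M$ and the required limit.

We have $\sqrt\kappa\,h'=\eta^{3/2}h^{1/2}|\log h|=o(\eta)$. Hence $\|\tilde t+\rho\|_\infty$ is
moderate, and \eqref{mod} gives $\|z\|_\infty^2\le Ch\eta^2$. It also gives
\[
|w(\tilde t)-w(t)|\le C(1+\sqrt\kappa)h'=o(\eta).
\]
By Taylor's formula, $\int w(\tilde t+\rho)=w(\tilde t)+(1+o(1))\kappa\|\rho\|_2^2$. The interaction
of the profile with the background is controlled by the identity
\[
W(q+z)-W(q)-W(z)=2q(1-q)(1-2q)z-6q(1-q)z^2+4qz^3 .
\]
The right-hand side contributes at most $Ch^{-1}(h\|z\|_\infty+\|z\|_\infty^3)=O(\eta^2)$ to $E(v)$.
The gradient terms that involve $\rho$ contribute $O(\e\eta^3)$.

For the nonlocal term, write $G=(4\pi|x|)^{-1}+g$ within each particle. The Coulomb energy of $q^i$
in $\R^3$ is $D(s_n\Omega^i)+O(h')$. In all remaining terms the kernel is continuous on the relevant
supports. Therefore
\[
\eta\|v\|_{-1}^2=\sum_iD(s_n\Omega^i)+\eta\,\sfR(\mu,\rho)+o(\eta).
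\]
Adding these estimates proves the proposition.
\end{proof}

The diagonal arguments below take place in bounded sets of measures, on which weak-$*$ convergence
is metrizable.

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\kappa=0$ and $v_0$ is smooth, then $E_n(v_0+M_n-M)\to0$ by \eqref{E}. A general $v_0$ is treated
by mollification. From now on let $\kappa>0$, so that \eqref{H} holds for some $K$.

\emph{Condition 1.} Proposition~\ref{PL} applies after enlarging $K$. The bracket in \eqref{red} is
at least $-C\|\rho_n\|_2$. Hence $S(A_n)$, $\kappa_nt_n^2$ and $\kappa_n\|\rho_n\|_2^2$ are bounded.
Along a subsequence, Theorem~\ref{CP} applies to $A_n$, and $t_n+\rho_n$ converges weakly in $L^2$
to some $b$. If $\kappa=\infty$, then $b=0$. Thus $v_n\weak\sum_im^i\delta_{x^i}+b$. Since
\[
w_n(t_n)+\kappa_n\|\rho_n\|_2^2=(1+o(1))\kappa_n\|t_n+\rho_n\|_2^2,
\]
the lower bound follows from \eqref{red} and lower semicontinuity.

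\emph{Condition 2.} Let $v_0=\sum_im^i\delta_{x^i}+b$ have finite energy. We may move the mass of all
but finitely many atoms to $x^1$ and mollify $b$, with an arbitrarily small change of $\sfE^\kappa$.
So assume that the sum is finite and that $b$ is smooth. By approximation of sets of finite perimeter
\cite[Ch.~13]{Maggi} and dilation, there are smooth bounded $\Omega^i$ of volume $m^i$ with
$\G(\Omega^i)$ arbitrarily close to $e_0(m^i)$. If $\kappa<\infty$, apply Proposition~\ref{PU} with
$s_n=1$ and $\rho=b-\int b$. If $\kappa=\infty$, apply it with $s_n^3=M_n/M$ and $\rho=0$, so that
$t_n=0$. A diagonal argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Condition 1.} Since $\eta_n\le K\kappa_n$, Proposition~\ref{PL} applies after enlarging $K$. By
Lemma~\ref{grid},
\[
S(A_n)+w_n(t_n)\ge e_0(m_{A_n})+w_n(t_n)-C\eta_n\ge\sfe_n-C\eta_n .
\]
So \eqref{red} gives $\|\rho_n\|_2^2\le Ca_n^2(1+\|\rho_n\|_2)$. Along a subsequence, $\rho_n$
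converges weakly in $L^2$ to some $\rho$, with $\rho=0$ if $a=0$. Also $G*\rho_n\to G*\rho$
uniformly. We may assume that $m_{A_n}\to\bar m$. Using \eqref{red} again, together with
$\sfe_n\le e_0(m_{A_n})+w_n(t_n)$, we find
\[
S(A_n)\le e_0(m_{A_n})+C\eta_n .
\]

If $\bar m>0$, Proposition~\ref{PS} provides $\mu$ and \eqref{shape}. With $m_n=m_{A_n}/N$, it also
gives
\begin{equation}\label{both}
S(A_n)+w_n(t_n)\ge\sfe_n+\eta_n\big[d_n(N,m_n)+\sfR(\mu,0)-o(1)\big].
\end{equation}

If $\bar m=0$, we take $N=0$. The sequence $t_n$ is moderate and at least $1/(2K)$, so $\kappa_n$ is
bounded. By \eqref{H},
\begin{equation}\label{zero}
\kappa_nM_n\le C,\qquad\text{and hence}\qquad w_n(M_n)-w_n(t_n)\le Cm_{A_n}.
\end{equation}
The isoperimetric inequality gives $S(A_n)\ge c\,m_{A_n}^{2/3}$. So \eqref{both} holds in this case
too.

In both cases $v_n\to(\mu,\rho)$. Insert \eqref{both} into \eqref{red} and divide by $\eta_n$. Since
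$\kappa_n/\eta_n=a_n^{-2}$, weak lower semicontinuity of the $L^2$ norm gives \eqref{lb2}.

\emph{Condition 2.} If $a=0$ we may assume $\rho=0$. If $a>0$, then $\kappa_n\to0$ and $\sfF_a$ is
continuous in $\rho\in L^2$, so we may assume that $\rho$ is smooth. Since $d_n(N,m_n)$ is bounded,
$t_n=M_n-Nm_n$ is moderate. Proposition~\ref{PU}, with balls of volume $m$ and $s_n^3=m_n/m$, gives
\eqref{ub2}.
\end{proof}

\section{The local structure of the particles}\label{sec:local}

We now prove Proposition~\ref{PS}. The main tool is cutting along planes of small section. Plane cuts
are used for the liquid drop model in \cite{FKN}, for example.

Let $\Omega_t$ be the section of $\Omega\subset\R^3$ by the plane $\{x_j=t\}$. Slicing and the planar
isoperimetric inequality give $\int|\Omega_t|^{1/2}\,dt\le C\Per(\Omega)$. For $A\subset\T$ the same
argument gives $\int|A_t|^{1/2}\,dt\le C\Per(A)+2|A|$, where the last term accounts for the sections
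with $|A_t|>\frac12$. Suppose that $\Per(\Omega)$, respectively $m_A+P_A$, is bounded. Then every
interval of length $\ell$ contains a set of $t$ of positive measure for which
\begin{equation}\label{cut}
|\Omega_t|\le C\ell^{-2},\qquad\text{respectively}\qquad\eta^{-2}|A_t|\le C\eta^2\ell^{-2}.
\end{equation}
For almost every $t$, cutting along the plane increases the total perimeter by twice the area of the
section.

\begin{proof}[Proof of Proposition~\ref{PS}]
\emph{Step 1: finitely many atoms.} By Theorem~\ref{CP}, $\mu_{A_n}\weak\mu=\sum_im^i\delta_{x^i}$,
where $m^i>0$, $\sum_im^i=\bar m$ and $\sum_ie_0(m^i)\le e_0(\bar m)$. By subadditivity and
continuity of $e_0$, equality holds, and
\[
\alpha(m^i)^{2/3}\le e_0(m^i)\le e_0(\bar m)-e_0(\bar m-m^i)\le Cm^i .
\]
So the $m^i$ are bounded away from zero, and their number $N$ is finite.

\emph{Step 2: separation.} Fix a small $\ell>0$. Around each $x^i$ choose a box whose six faces lie at
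distances between $\ell$ and $2\ell$ from $x^i$, in planes that satisfy \eqref{cut}. Let $A_n^i$ be
the part of $A_n$ in this box, and put $\Omega_n^i=\eta_n^{-1}(A_n^i-x^i)\subset\R^3$. Let $A_n^0$ be
the rest of $A_n$, and $m_n^0=m_{A_n^0}$. Then $\mu_{A_n^i}\weak m^i\delta_{x^i}$ and $m_n^0\to0$.

The cuts cost $O(\eta_n^2)$, and $\sigma P_{A_n^0}\ge c(m_n^0)^{2/3}$. The terms of
$\|\mu_{A_n}\|_{-1}^2$ that involve $A_n^0$ are at least $-Cm_n^0$, because $G$ is bounded below.
Writing $G=(4\pi|x|)^{-1}+g$ within each box, we obtain
\begin{equation}\label{sep}
S(A_n)\ge\sum_{i=1}^N\G(\Omega_n^i)+c(m_n^0)^{2/3}+\eta_n\sfR(\mu,0)-o(\eta_n).
\end{equation}
On the other hand, $e_0(m_{A_n})\le\sum_ie_0(|\Omega_n^i|)+Cm_n^0$. The hypothesis therefore gives,
for each $i$,
\begin{equation}\label{excess}
\G(\Omega_n^i)\le e_0(|\Omega_n^i|)+C\eta_n .
\end{equation}

\emph{Step 3: each piece converges to a ball.} Fix $i$ and write $\Omega_n=\Omega_n^i$. Divide $\R^3$
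into unit cubes $Q$. The Sobolev inequality in each cube gives
\[
\sum_Q|\Omega_n\cap Q|^{2/3}\le C(\Per(\Omega_n)+|\Omega_n|)\le C .
\]
Call $Q$ \emph{$\tau$-heavy} if $|\Omega_n\cap Q|\ge\tau$. The other cubes carry a total volume of at
most $C\tau^{1/3}$; compare \cite{FL}. Since $\mu_{A_n^i}\weak m^i\delta_{x^i}$, for fixed $\tau$ all
$\tau$-heavy cubes lie within distance $o(1/\eta_n)$ of the origin.

Suppose that, along a subsequence, two $\tau$-heavy cubes are at distance $\ell_n\to\infty$. By
\eqref{cut}, they are separated by a coordinate plane whose section has area at most $C\ell_n^{-2}$.
The Coulomb interaction between the two sides is at least $c\tau^2/\ell_n$. Subadditivity and
\eqref{excess} give
\[
c\tau^2\ell_n^{-1}\le C\eta_n+C\ell_n^{-2}.
\]
This is impossible, because $\eta_n\ell_n\to0$.

Fix $\tau_0$ so small that $\tau_0$-heavy cubes exist, and let $\xi_n$ be the center of one of them.
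For every $\tau\le\tau_0$, all $\tau$-heavy cubes stay at a bounded distance from $\xi_n$. Hence the
sets $\Omega_n-\xi_n$ are tight. Along a subsequence they converge in $L^1(\R^3)$ to a set of volume
$m^i$. By \eqref{excess} and lower semicontinuity, this set is a minimizer for $e_0(m^i)$. By
Theorem~\ref{CG} it is a ball, and $m^i\le m^*$.

Thus $\sum_if(m^i)=e_0(\bar m)$, and Lemma~\ref{equal} shows that all $m^i$ equal $m=\bar m/N$. Since
$\eta_n\xi_n\to0$ and $m_n^0\to0$, we also obtain \eqref{shape} for $A_n$.

\emph{Step 4: $\G(\Omega_n)\ge f(|\Omega_n|)-o(\eta_n)$.} If $|\Omega_n|\le m^*$, this follows from
Theorem~\ref{CG}. It remains to consider a subsequence with $|\Omega_n|=s_nm^*$, where $s_n>1$ and
$s_n\to1$. Let $\tilde\Omega_n=s_n^{-1/3}\Omega_n$. Then $\G(\tilde\Omega_n)\ge f(m^*)$, and
$D(\tilde\Omega_n)\to\beta(m^*)^{5/3}$ by Step 3. Hence
\[
\G(\Omega_n)=s_n^{2/3}\G(\tilde\Omega_n)+(s_n^{5/3}-s_n^{2/3})D(\tilde\Omega_n)
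\ge f(|\Omega_n|)-o(s_n-1).
\]
By \eqref{split}, $f(|\Omega_n|)-e_0(|\Omega_n|)\ge c(s_n-1)$. So \eqref{excess} forces
$s_n-1=O(\eta_n)$, which proves the claim.

\emph{Step 5: conclusion.} If $N\ge2$, then $f$ is convex near $m$ by Lemma~\ref{equal}. For every
$N\ge1$, therefore,
\[
\sum_if(|\Omega_n^i|)\ge Nf\Big(\frac{m_{A_n}-m_n^0}N\Big)\ge Nf\Big(\frac{m_{A_n}}N\Big)-Cm_n^0 .
\]
The term $c(m_n^0)^{2/3}$ in \eqref{sep} absorbs $Cm_n^0$, and Step 4 completes the proof.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{C1}]
(i) This follows from Theorem~\ref{T1}, because for $\kappa<\infty$ the constant $M$ has
$\sfE^\kappa(M)<\infty=\sfE^\infty(M)$.

(ii) Let $\e_n/\eta_n^5=1/(\kappa_n\eta_n)\to\omega<\infty$, so that $a=0$. Since
$e_0(M-t)\ge e_0(M)-C|t|$ for $t\le M$, we have $\sfe_n=e_0(M)+O(1/\kappa_n)$. Hence
$F_n-F_n^{\rm CP}$ is a bounded sequence of constants, and Theorem~\ref{T2} applies. If
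$d_n(N,m_n)$ is bounded, then $t_n=M-Nm_n\to0$ and $Nf(M/N)=e_0(M)$. For such $N$, put
$\lambda=f'(M/N)>0$. Then
\begin{equation}\label{evap}
Nf(m_n)+w_n(t_n)=e_0(M)-\lambda t_n+(1+o(1))\kappa_nt_n^2 .
\end{equation}
The right-hand side is at least $e_0(M)-\frac14\omega\lambda^2\eta_n-o(\eta_n)$, with equality for
$t_n=\lambda/(2\kappa_n)$. This gives the stated limit.

Now let $\e_n/\eta_n^5\to\infty$ and $\sfF^{\rm CP}(v)<\infty$. It suffices to treat subsequences
along which $\kappa_n\to\kappa\in[0,\infty]$. If $\kappa=0$, Theorem~\ref{T1} gives $v_n\weak v$ with
$E_n(v_n)\to0$, so $F_n^{\rm CP}(v_n)\to-\infty$. If $\kappa>0$, use Proposition~\ref{PU} with balls,
$\rho=0$ and $t_n=\min\{\eta_n^{1/2},\lambda/(4\kappa_n)\}$. It gives $v_n\weak v$ with
\[
E_n(v_n)\le e_0(M)-\tfrac12\lambda t_n+C\eta_n ,
\]
and $t_n/\eta_n\to\infty$.

(iii) Along subsequences, this follows from (ii) and from Theorem~\ref{T1}, since
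$\sfE^\kappa\le\sfE^\infty$.

(iv) Here $a=0$, and $w_n(t)=\kappa t^2+O(\eta_n^3)$ for bounded $t$. So
$\sfe_n=\min\sfE^\kappa+O(\eta_n^3)$. The $\Gamma$-limit $d(N,m)$ is therefore $0$ if
$Nf(m)+\kappa(M-Nm)^2=\min\sfE^\kappa$, and $\infty$ otherwise.
\end{proof}

For the remaining proofs we record two facts. First, under \eqref{H}, we have $w''\ge\kappa$ on
$(-\infty,M]$ and $w'(M)\le\lambda_*+2K\kappa$. So for all $m\ge0$,
\begin{equation}\label{coer}
e_0(m)+w(M-m)-w(M)\ge\tfrac12\kappa m^2-2K\kappa m .
\end{equation}
Second, let $a>0$. Minimizing $\sfF_a(\mu,\rho)$ over $\rho$ in Fourier variables adds
$\iint(Y_a-a^{-2}-G)(x-y)\,d\mu(x)\,d\mu(y)$ to $\sfR(\mu,0)$. This kernel is continuous, with value
$y_a-a^{-2}-g(0)$ at the origin. Hence
\begin{equation}\label{screen}
\min_\rho\sfF_a(\mu,\rho)=m^2\Big(Ny_a+\sum_{i\ne j}Y_a(x^i-x^j)\Big)-\frac{N^2m^2}{a^2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C2}]
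Minimizers exist by the direct method. Let $\bar m_n$ attain the minimum that defines $\sfe_n$. This
sequence is bounded: use \eqref{coer} if $\kappa_n<1$, and $e_0(\bar m_n)\le\sfe_n\le C$ otherwise.
Consider a subsequence along which it converges.

If the limit is $0$, the argument for \eqref{zero} and the bound $e_0(m)\ge\alpha m^{2/3}$ show that
$\bar m_n=0$ eventually. Then the constant state has energy $\sfe_n$. If the limit is positive,
Lemma~\ref{equal} gives $e_0(\bar m_n)=Nf(\bar m_n/N)$ with $N$ fixed along a further subsequence,
and Condition~2 applies with $d_n=0$. In both cases $\min E_n\le\sfe_n+C\eta_n$. The opposite bound
follows from Condition~1.

Apply Condition~1 to minimizers, and Condition~2 with the same $N$ and $m_n$ but arbitrary points and
$\rho$. This shows that the limit minimizes $\sfF_a$ at fixed $N$ and $m$. With \eqref{screen} we
obtain (ii).

For (i), let $N=0$ and $\bar u=\eta^3M$. The function
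\[
\widehat W(z)=W(z)-W(\bar u)-W'(\bar u)(z-\bar u)
=(z-\bar u)^2\big[(1-z-\bar u)^2-2\bar u(1-\bar u)\big]
\]
is nonnegative for $z\le\frac34$, at least $c$ on $[\frac12,\frac34]$, and at least $-C\bar u$
everywhere. By the mass constraint, replacing $W$ by $\widehat W$ in $E(v)$ gives $E(v)-E(M)$. By
\eqref{shape}, $\eta^{-3}|\{u>\frac12\}|\to0$, and so $V:=\eta^{-3}|\{u>\frac34\}|\to0$. We apply the
coarea formula and the isoperimetric inequality to the levels in $[\frac12,\frac34]$ and obtain
\[
0\ge E(v)-E(M)\ge cV^{2/3}-C\kappa MV+\eta\|v\|_{-1}^2 .
\]
By \eqref{zero}, $\kappa M\le C$. So for large $n$ we have $\|v\|_{-1}=0$, and $v$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
Here \eqref{H} holds and $\kappa_n=(a^{-2}+o(1))\eta_n$. By \eqref{coer},
$\sfe_n=w_n(M_n)+O(\eta_n)$. Moreover $w_n'(M_n)=\lambda_*+2\kappa_nL+o(\eta_n)$. So for $m_n\to m$,
Taylor's formula gives
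\[
Nf(m_n)+w_n(M_n-Nm_n)-w_n(M_n)
=N\big(f(m_n)-\lambda_*m_n\big)+\frac{\eta_n}{a^2}\big(N^2m^2-2LNm\big)+o(\eta_n).
\]
The function $f(m)-\lambda_*m$ is positive on $(0,\infty)$ except at $m_0$, where it vanishes. Hence,
for $N\ge1$, a bound on $d_n(N,m_n)$ forces $m=m_0$, and the choice $m_n=m_0$ is asymptotically
optimal. Adding \eqref{screen} gives $\Phi$. The minimum of $\Phi$ exists because $\inf Y_a>0$. The
statements about $\min E_n$ and the limits of minimizers now follow from Theorem~\ref{T2} and
Corollary~\ref{C2}.

If $L<L_c$, then $\Phi>0$ for all $N\ge1$. So every limit of minimizers has $N=0$, and
Corollary~\ref{C2}(i) applies. If $L>L_c$, then $\Phi<0$ for $N=1$, so $\min E_n<w_n(M_n)=E_n(M_n)$
for large $n$.
\end{proof}

\section{Discussion and related work}\label{sec:disc}

The threshold $\e\sim\eta^4$ marks a competition between particles and a uniform background. Without
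the nonlocal term this is the evaporation--condensation transition. It was studied for the Ising
model in \cite{BCK}, and for the Cahn--Hilliard energy in \cite{BGLN,CCELM,GW}. The threshold
$\e\sim\eta^5$ arises because a particle with chemical potential $f'(m)$ gains the energy
$f'(m)^2/(4\kappa)$ by partial evaporation, as in \eqref{evap}. This gain reaches the order $\eta$ of
the interaction long before the particle loses a fixed part of its mass.

Truncation at a level set goes back to \cite{MM}, and it is also the method of \cite{CP2}. The idea
of retaining the small deviations from the wells, which produces a screened kernel, is due to Muratov
\cite{Mur} and was developed in \cite{GMS,KMN2}. What we add is the accuracy $o(\eta)$, uniformly
under \eqref{H} and for all functions of low energy. It comes from choosing the level set in
\eqref{level} so that it controls the perimeter and the discarded mass together. The bound on the
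particle volume in Step~3 of Proposition~\ref{PL} then allows the total energy to be unbounded.
Keeping the $n$-dependent term $d_n$ in Theorem~\ref{T2} follows the approach of Braides and
Truskinovsky \cite{BT}. Ren and Wei \cite{RW} constructed sharp-interface critical points made of
finitely many near-balls, whose positions are governed by the Green's function.

Two problems are not treated here. The first is the range $\eta^3\ll\e\ll\eta$ with a mass large
enough for particles to appear. The screening length $1/a_n$ then tends to zero, and we expect the
positions to be decided by exponentially small terms that an expansion in $\eta$ cannot detect. The
second is the two-dimensional problem of \cite[Section 7]{CP2}, where the second-order scale is
logarithmic.

\end{document}
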